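# Local Behavior of Analysis Regularization under Random Fourier Sampling: Exact Risk and Its Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An image is reconstructed from a random subset of its noisy Fourier coefficients by total variation or another translation-invariant analysis prior. The sampling density may vary with the frequency, and the image is any square-integrable stationary function of a white noise. We determine the large-size limit of this problem. We first prove that density-compensated message passing with convolutional denoisers obeys a state evolution with colored Gaussian noise, a phenomenon observed empirically in magnetic resonance imaging. We deduce that the regularized solution has the statistics of a denoiser applied to the true image in Gaussian noise, whose spectrum is given by the unique solution of a fixed-point system. This gives the exact asymptotic risk, frequency by frequency. It also gives a correction to the Generalized Stein Unbiased Risk Estimator (GSURE) that estimates the whole reconstruction error from a single fit, including the error in the kernel of the measurement operator. The results on the regularized solution require an arbitrarily small quadratic term in the penalty. Without it, we obtain the kernel error and its estimator for a capped loss, for solutions of bounded energy and on frequency bands that are not interpolated.

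## 1. Introduction

### 1.1. Analysis Regularization from Fourier Samples

Let $x_0$ be a real image on the periodic grid $(\mathbb Z/n\mathbb Z)^d$, with $n$ odd and $N=n^d$. We observe
$$y=\Phi(x_0+w).$$
Here $w$ is white Gaussian noise of variance $\sigma^2>0$, and $\Phi$ is the orthogonal projector on a random symmetric set $\Omega$ of $Q$ frequencies. The reconstruction is
$$\hat x\in\operatorname*{Argmin}_{x\in C^N}\ \frac12\|y-\Phi x\|^2+\lambda\sum_j\rho\big((D^*x)(j)\big)+\frac\mu2\|x\|^2, \tag{1}$$
and $r=y-\Phi\hat x$ is its residual. The operator $D^*$ is a fixed bank of $M$ finitely supported convolutions, $\rho$ is a norm on $\mathbb R^M$, and $\lambda,\mu\ge0$. The set $C$ is a closed interval containing $0$, possibly $\mathbb R$.

This covers isotropic and anisotropic total variation, and $\ell^1$-analysis in a shift-invariant wavelet dictionary. Such problems are at the origin of compressed sensing [2] and of its use in magnetic resonance imaging [3].

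### 1.2. The Risk in the Kernel

Vaiter, Deledalle, Peyré, Dossal and Fadili [1] computed the Jacobian of $y\mapsto\Phi\hat x$ for $\ell^1$-analysis regularization and used it to choose $\lambda$. When $\Phi$ has a kernel, their GSURE, like that of [10], reaches only the projection risk $\|\Phi(\hat x-x_0)\|^2$. Their compressed sensing experiment is tuned for this surrogate. Yet the purpose of the prior is to fill in the missing frequencies, and the projection risk does not see them.

We ask how large the error on the missing frequencies is, and whether it can be read from the data. Exact answers are known for Gaussian and rotationally invariant operators. Those operators treat all directions alike. In (1), the prior and the sampling both distinguish between frequencies, and the mask carries only $O(N)$ random bits.

### 1.3. Contributions

1. **Colored state evolution.** The aliasing in a density-compensated iteration is asymptotically a stationary Gaussian field, independent of the image, with an explicit spectrum (Theorem 1). The denoisers need not be convex, separable or smooth.
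2. **Exact risk.** For $\mu>0$, problem (1) is asymptotically equivalent to a denoising problem. Each Fourier coefficient of $\hat x$ is asymptotically affine in its own measurement, with a deterministic slope (Theorem 2).
3. **Estimation of the full risk.** The residual and the degrees of freedom per frequency band give a consistent estimator of $\|\hat x-x_0\|^2/N$, and hence an asymptotically optimal $\lambda$ (Theorem 3 and Corollary 1).
4. **The case $\mu=0$.** The formula for the kernel error and its estimator persist in a weaker form (Theorem 4).

### 1.4. Organization of the Paper

Sections 2 and 3 state the results. Section 4 compares them with earlier work, and Section 5 gives examples. All proofs are in the Appendix.

### 1.5. Notation

Pixel values are written $x(j)$ and unitary Fourier coefficients $x_k$. The *cell* of $k$ is the cube of side $1/n$ centered at $k/n$ in $\mathbb T=[-\frac12,\frac12)^d$. Integrals are over $\mathbb T$ unless a domain is shown.

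A *symbol* is a bounded measurable function $b$ on $\mathbb T$ with $b(-\omega)=\overline{b(\omega)}$, together with a specified value $b(0)$. It acts on images by multiplying $x_k$ by $b_k$. Here $b_k$ is the average of $b$ on the cell of $k\neq0$, and $b_0=b(0)$. It acts on stationary fields on $\mathbb Z^d$ as the usual filter, and multiplies their mean by $b(0)$.

For stationary fields, $\langle X,Y\rangle=\mathbb E X(0)Y(0)$. We write $[X,Y]$ for the cross-spectral density of the centered fields, and $[X]=[X,X]$.

A tuple of random images *converges locally* to a tuple of stationary fields if, for every finite window, the empirical distribution of its $N$ patches converges in probability, in the Wasserstein distance $W_2$, to the law of the limiting patch.

## 2. Asymptotic Theory of Analysis Regularization

We make two assumptions throughout.

**(H$_\Omega$)** The density $p$ is an even symbol with $0<p_{\min}\le p\le1$ and $p(0)=1$. The indicators $S_k=S_{-k}=\mathbf 1_{k\in\Omega}$ are independent across pairs $\{k,-k\}$, with $\mathbb P(S_k=1)=p_k$.

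**(H$_X$)** There is a standard Gaussian white noise $\zeta$ on $\mathbb Z^d$ and a square-integrable function $F$ such that $X_0(j)=F(\zeta(j+\cdot))$. The image is the periodic version $x_0(j)=F_n(\zeta(j+\cdot))$, where $\zeta$ is now a white noise on the grid and $F_n=\mathbb E[F\mid\zeta(i),\ |i|_\infty<n/2]$.

The image, the noise and the mask are independent. The condition $p(0)=1$ says only that the mean of the image is measured. Assumption (H$_X$) allows i.i.d. pixels, Gaussian textures with any spectral density, and piecewise constant images such as random Voronoi mosaics.

### 2.1. State Evolution

A *network* is a finite composition of symbols, linear combinations, and Lipschitz maps applied pixelwise to finitely many channels. It acts on images of every size and on stationary fields.

A denoiser $\eta$, also defined on both, is *quasi-local* if for each $\varepsilon>0$ some network approximates $\eta(u)$ within $\varepsilon(1+\|u\|)$ for every input $u$. Norms in this definition are root mean square per pixel.

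Given quasi-local denoisers $\eta_t$, consider
$$u^t_k=v^t_k+\frac{S_k}{p_k}(y_k-v_k^t),\qquad x^t=\eta_t(u^t),\qquad v^{t+1}=(1-\delta_t)^{-1}(x^t-\delta_tu^t). \tag{2}$$
We start from $v^0=0$, or from $v^0=x_0+bg$, where $g$ is an independent white noise and $b\in L^2(\mathbb T)$ is real and even. Accordingly, put $\Theta^0=-X_0$ or $\Theta^0=bG$, with $G$ an independent white noise on $\mathbb Z^d$.

The symbols $\delta_t$ are defined by a recursion. Let $Z^t$ be a centered stationary Gaussian field independent of $\zeta$, and set
$$[Z^t]=\frac{\sigma^2+(1-p)[\Theta^t]}{p},\qquad X^t=\eta_t(X_0+Z^t),$$
$$\delta_t=\frac{[X^t,Z^t]}{[Z^t]},\qquad\delta_t(0)=0,\qquad \Theta^{t+1}=\frac{X^t-X_0-\delta_tZ^t}{1-\delta_t}.$$

**Theorem 1.** *Suppose that each $\delta_t$ and $(1-\delta_t)^{-1}$ is bounded. For every $T$, the tuple $(x_0,(u^t-x_0,x^t)_{t\le T})$ converges locally to $(X_0,(Z^t,X^t)_{t\le T})$. The fields $Z^t$ are jointly Gaussian and independent of $\zeta$, with*
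$$[Z^s,Z^t]=\frac{\sigma^2+(1-p)[\Theta^s,\Theta^t]}{p}. \tag{3}$$

### 2.2. Equivalence with a Denoising Problem

Let $\mu>0$. For a stationary field $X$ with values in $C$, put
$$\mathcal R(X)=\mathbb E\Big[\lambda\rho\big((D^*X)(0)\big)+\frac\mu2X(0)^2\Big],$$
and put $\mathcal R(X)=+\infty$ otherwise. For an even symbol $a$ with $0\le a\le1$ and $a(0)=1$, define
$$\eta_a(U)=\operatorname*{argmin}_X\ \tfrac12\langle X-U,a(X-U)\rangle+\mathcal R(X).$$
The minimum is over square-integrable stationary functions of the underlying Gaussian fields. On images, $\eta_a$ is defined by the same formula with spatial averages.

Given $a$ and an even $\tau\in L^2(\mathbb T)$ with $\tau\ge\sigma$, let $Z$ be a centered Gaussian field independent of $\zeta$ with $[Z]=\tau^2$. Set
$$X=\eta_a(X_0+Z),\qquad\delta=\frac{[X,Z]}{\tau^2},\qquad q=\frac{[X-X_0-\delta Z]}{(1-\delta)^2},$$
with $\delta(0)=0$. Lemma 5 shows that $\delta$ is real and $0\le\delta\le a/(a+\mu)$. The fixed-point system is
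$$a=\frac{p-\delta}{1-\delta},\qquad\tau^2=\frac{\sigma^2+(1-p)q}{p}. \tag{4}$$
We write $\beta=1-\delta/p$.

**Theorem 2.** *Let $\mu>0$. System (4) has exactly one solution, up to null sets. For this solution, $a$ and $\beta$ are bounded away from zero, and the following hold.*

*(i) The triple $(x_0,\ \hat x,\ \hat x+a^{-1}r)$ converges locally to $(X_0,\ X,\ X_0+Z)$.*

*(ii) In probability,*
$$\frac{\|\hat x-x_0\|^2}{N}\to\mathbb E\big(X(0)-X_0(0)\big)^2,\qquad\frac{\|(\mathrm{Id}-\Phi)(\hat x-x_0)\|^2}{N}\to\int(1-p)\,q .$$

*(iii) There is a random image $\theta$, with $\theta_k$ independent of $(S_k,w_k)$ for each $k\ne0$, such that*
$$\frac1N\sum_k\mathbb E\Big|\hat x_k-x_{0,k}-\theta_k-S_k(1-\beta_k)(w_k-\theta_k)\Big|^2\to0 .$$

In (iii), $\theta_k$ is the error made at frequency $k$ when it is not measured, and $q$ is the spectrum of this error. The affine parameterization of [1] is exact, and holds as long as the cosupport is unchanged. The one in (iii) is approximate, but holds over the whole range of the noise $w_k$.

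By (i), the corrected image $\hat x+a^{-1}r$ has centered Gaussian pixel errors of variance $\int\tau^2$ in the limit.

## 3. Estimation of the Full Risk

### 3.1. A Correction to the GSURE

A *band of level $L$* is a dyadic cube of side $2^{-L}$ in $\mathbb T$ together with its mirror image. We write $k\in B$ when $k\neq0$ and $k/n\in B$, with boundary frequencies assigned symmetrically. Let $\Pi_B$ be the projector on these frequencies and $Q_B$ the number of them in $\Omega$. Put
$$\mathrm{df}=\operatorname{tr}\frac{\partial\Phi\hat x}{\partial y},\qquad \mathrm{df}_B=\operatorname{tr}\Big(\Pi_B\frac{\partial\Phi\hat x}{\partial y}\Big),\qquad\hat\beta_B=1-\frac{\mathrm{df}_B}{Q_B}.$$

The estimator of the projection risk in [1] is
$$\mathrm{GSURE}_\Pi=\|r\|^2-Q\sigma^2+2\sigma^2\,\mathrm{df}.$$
For a union $E$ of bands of level $L$, we define
$$\mathrm{KER}_L(E)=\sum_{B\subset E}\ \sum_{k\in B\cap\Omega}\frac{1-p_k}{p_k}\Big(\frac{|r_k|^2}{\hat\beta_B^2}-\sigma^2\Big). \tag{5}$$
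Bands with $Q_B=0$ or $\hat\beta_B=0$ are omitted. This quantity uses $p$ and $\sigma$, but nothing about the law of the image.

Below, $\lim_L\lim_nA_{L,n}=A$ means that $\lim_L\limsup_n\mathbb P(|A_{L,n}-A|>\varepsilon)=0$ for all $\varepsilon>0$.

**Theorem 3.** *Let $\mu>0$. For every band, $\mathrm{df}_B/N\to\int_B\delta$ in probability. Moreover,*
$$\lim_{L}\lim_{n}\ \frac1N\Big(\mathrm{GSURE}_\Pi+\mathrm{KER}_L(\mathbb T)-\|\hat x-x_0\|^2\Big)=0 .$$

**Corollary 1.** *Fix $\mu>0$, $\varepsilon>0$ and a compact interval $\Lambda\subset[0,\infty)$. Take a sufficiently fine finite grid of $\Lambda$, and then $L$ sufficiently large. Let $\hat\lambda$ minimize $\mathrm{GSURE}_\Pi+\mathrm{KER}_L(\mathbb T)$ on the grid. With probability tending to one,*
$$\|\hat x_{\hat\lambda}-x_0\|^2\le\min_{\lambda\in\Lambda}\|\hat x_\lambda-x_0\|^2+\varepsilon N .$$

### 3.2. Removing the Quadratic Term

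Write $\beta_\mu$ and $q_\mu$ for the functions of Theorem 2.

**Theorem 4.** *Let $\hat x$ be a measurable choice of minimizer of (1) with $\mu=0$. Assume $\sup_nN^{-1}\mathbb E\|\hat x\|^2<\infty$, which is automatic if $C$ is bounded.*

*(i) As $\mu\downarrow0$, $\beta_\mu$ converges in $L^2$ to a function $\beta$, and $q_\mu$ converges in measure on $\{\beta>0\}$ to a function $q$. For every band, $\hat\beta_B\to\int_Bp\beta/\int_Bp$ in probability.*

*(ii) Let $E$ be a finite union of bands on which $\beta$ is essentially bounded away from zero. Then*
$$\lim_{K}\lim_n\frac1N\sum_{k\in E\setminus\Omega}\min\big(|\hat x_k-x_{0,k}|^2,K\big)=\int_E(1-p)q=\lim_L\lim_n\frac{\mathrm{KER}_L(E)}N .$$

The estimator $\mathrm{GSURE}_\Pi$ remains consistent for the projection risk when $\mu=0$. The condition on $\beta$ excludes frequencies at which the data are interpolated. The cap $K$ discards any energy that escapes to a vanishing fraction of the missing frequencies. We do not prove that either restriction can be removed.

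### 3.3. Numerical Considerations

Take $\rho=\|\cdot\|_1$, $C=\mathbb R$ and $\mu>0$. Let the columns of $U$ be a basis of the cospace of $\hat x$. The implicit equation of [1, Lemma 2], applied to $\Phi$ stacked with $\sqrt\mu\,\mathrm{Id}$, expresses $\hat x$ as one of finitely many affine functions of $y$. Hence, for almost every $y$,
$$\frac{\partial\Phi\hat x}{\partial y}=\Phi U\big(U^*(\Phi+\mu\,\mathrm{Id})U\big)^{-1}U^*\Phi .$$
In [1], the trace of such a matrix is evaluated by applying it to a random probe, which costs one linear system. Splitting the resulting inner product over bands gives unbiased estimates of all the $\mathrm{df}_B$ at once. Thus (5) requires no further solve.

## 4. Relation to Other Works

### 4.1. Fourier sampling

Recovery guarantees for total variation and wavelets under variable-density sampling are given in [4, 5, 6]. They apply to deterministic images. They are upper bounds with unspecified constants and logarithmic factors, so they do not determine the risk.

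The closest work to Theorem 1 is that of Millard, Hess, Mailhé and Tanner [7]. They introduced density-compensated message passing and gave empirical evidence for a colored state evolution; see also [8, 9]. Iteration (2) follows their design, with the correction applied per frequency instead of per wavelet subband. To our knowledge, no such state evolution had been proved. The divergence-free correction goes back to [14, 15].

### 4.2. Exact asymptotics

Exact risks and state evolutions are known for Gaussian matrices [11, 12, 13] and rotationally invariant matrices [15, 16]. Dudeja, Sen and Lu [17] and Wang, Zhong and Fan [18] extend them to structured matrices with separable nonlinearities, using random signs or permutations. Their limits are those of the rotationally invariant model and involve scalar parameters. In (4), the parameters are functions of the frequency.

The recent non-Gaussian theory of [19] allows nonseparable strongly convex penalties. It requires a Poincaré inequality for the measurement vectors, which Fourier rows do not satisfy.

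### 4.3. Risk estimation

Rescaling the residual by the degrees of freedom estimates the out-of-sample error for Gaussian designs [20]. A version for ridge regression with rotationally invariant designs is in [21].

The ratio $r_k/\hat\beta_B$ is a bandwise form of the approximate leave-one-out residual [22], which was derived heuristically for total variation imaging in [23]. Theorem 3 justifies this form under Fourier sampling, for a nonsmooth penalty. Cross-validation [24] also reaches the kernel, but it withholds measurements or requires several fits.

### 4.4. Proof techniques

The link between vanishing contractions and Gaussian limits is due to Nualart, Peccati and Tudor; see [25]. Describing iterates as Hermite polynomials of asymptotically Gaussian components is close to the analysis of Jones and Pesenti [26] for Wigner matrices.

We reach the minimizer through an iteration started at its fixed point, as in [11, 27], and obtain the fixed point from a convex problem in $L^2$, as in [28]. The new step is the use of translation invariance in Lemmas 2 and 3. Products of Gaussian fields forget their own frequency, and the mask makes such products Gaussian again.

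## 5. Examples

**Total variation and wavelets.** Take for $x_0$ a Voronoi mosaic built on i.i.d. random sites, with independent gray levels. Take for $D^*$ the discrete gradient, or the shift-invariant Haar transform with finitely many scales. Theorems 2 and 3 apply to every density in (H$_\Omega$), including the usual ones that equal $1$ near the origin and decrease away from it.

**Separable priors.** Let $X_0$ have i.i.d. symmetric pixels, $D^*=\mathrm{Id}$, $\rho=|\cdot|$ and $C=\mathbb R$. Let $p$ be constant off the origin. For $a$ and $\tau$ constant off the origin, $\eta_a$ is a scaled soft thresholding, and
$$\delta=\frac{a}{a+\mu}\,\mathbb P\big(a|X_0(0)+Z(0)|>\lambda\big).$$
Then (4) reduces to the scalar equations known for uniformly random projections [15, 16].

**A direct check.** For $\lambda=0$ and $C=\mathbb R$, system (4) gives $\delta=p/(1+\mu)$ and $q=[X_0]$. This agrees with the explicit solution $\hat x=y/(1+\mu)$.

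**Some assumption on the image is needed.** Let $x_0$ be a sinusoid of unit amplitude at a frequency $k$ with $p_k=1/2$. With probability $1/2$, this frequency is missed and the data are those of the zero image. No estimator of $\|\hat x-x_0\|^2/N$ can then be consistent for both images.

## 6. Conclusion

For stationary images and $\mu>0$, analysis regularization from random Fourier samples is asymptotically a denoising problem in colored Gaussian noise. Its risk is determined by (4). The Jacobian that gives the projection risk also gives the risk in the kernel, once its trace is resolved by frequency band. Rates of convergence, spatially inhomogeneous images, and the uncapped loss at $\mu=0$ remain open.

## Appendix A. Proofs

### A.1. Preparatory lemmata

**Fields.** Attach an independent standard Gaussian variable $\gamma_\kappa$ to each pair $\kappa=\{k,-k\}$, $k\ne0$. Realize $S_k$ as the indicator that $\gamma_\kappa$ is below its $p_k$-quantile. All randomness now comes from the Gaussian inputs $(\zeta,w,g,\gamma)$. Translations shift $\zeta,w,g$ and fix $\gamma$.

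A *field* is a sequence, indexed by $n$, of translation-equivariant random images with
$$|||x|||^2=\limsup_n\mathbb E\,x(0)^2=\limsup_n\frac1N\sum_k\mathbb E|x_k|^2<\infty .$$
We identify fields at distance zero. By a diagonal argument, they form a Banach space. The multiplier $\xi_k=S_k/p_k-1$ is a bounded operator on this space, and $\xi_0=0$.

**Kernels.** Let $f$ be a real tensor of order $m\geq 1$ over the space of standardized inputs, and $I(f)$ its multiple Wiener integral. We use three standard facts [25, Chapter 2].

- $I(f)$ is centered and $\mathbb E|I(f)|^2\le m!\,\|f\|^2$, where $\|f\|$ is the Euclidean norm.
- $I(f)I(f')$ is the sum, over all partial matchings between the slots of $f$ and those of $f'$, of the integrals of the corresponding contractions.
- On polynomials of bounded degree in the inputs, all $L^s$ norms with $2\le s<\infty$ are equivalent, uniformly in the dimension.

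We write tensors in the complex orthonormal basis formed by the Fourier modes of $\zeta,w,g$ and the coordinates of $\gamma$. A mode of frequency $k$ has *momentum* $k$ and *label* $\{k,-k\}$. The coordinate $\gamma_\kappa$ has momentum $0$ and label $\kappa$.

For a tuple of basis indices and a set $J$ of slots, let $\pi_J$ be the sum modulo $n$ of the momenta in $J$. Let $\pi$ be the total momentum. The field with $x(0)=I(f)$ has coefficients
$$x_k=\sqrt N\,I(f\mathbf 1_{\pi=k}). \tag{6}$$

Let $\|f\|_J$ be the operator norm of $f$, viewed as a matrix whose columns are indexed by the slots in $J$. Contracting these slots with slots of another tensor $f'$ gives a tensor of norm at most $\|f\|_J\|f'\|$.

A sequence of kernels of fixed order is called:

- *diffuse* if $\max_k\|f\mathbf 1_{\pi=k}\|^2=O(1/N)$, which implies $\|f\|=O(1)$;
- *irreducible* if it is diffuse and $\|f\|_J\to0$ for every nonempty proper $J$;
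- *free* if it is diffuse, if $\max_k\|f\mathbf 1_{\pi_J=k}\|_J\to0$ for every nonempty $J$, and if $f$ vanishes on tuples containing a $\gamma$-index labeled $\{\pi,-\pi\}$.

Let $\mathcal G$ and $\mathcal N$ be the closed linear spans of the fields with irreducible and free kernels, respectively. Let $\mathcal N_0\subset\mathcal N$ be the closed span for those free kernels that also vanish on tuples containing a $w$-index labeled $\{\pi,-\pi\}$. These spaces are invariant under shifts. We have $\zeta,g\in\mathcal G\cap\mathcal N_0$ and $w\in\mathcal G\cap\mathcal N$.

Let $\mathcal F_k$ be generated by all inputs except $\gamma_{\{k,-k\}}$ and $w_{\pm k}$. By (6), the coefficient $x_k$ of a generator of $\mathcal N$ does not depend on $\gamma_{\{k,-k\}}$. For a generator of $\mathcal N_0$, it is $\mathcal F_k$-measurable. Hence replacing $x_k$ by $\mathbb E[x_k\mid\mathcal F_k]$ for all $k\neq0$ does not change an element of $\mathcal N_0$.

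For a diffuse kernel, $\mathbb E|x_k|^4$ is bounded uniformly in $k$ and $n$. By approximation, every $x\in\mathbb R+\mathcal G+\mathcal N$ satisfies
$$\lim_{K\to\infty}\limsup_n\frac1N\sum_{k\ne0}\mathbb E\,|x_k|^2\mathbf 1_{|x_k|>K}=0. \tag{7}$$

For centered variables $Y_i$, define Wick polynomials by ${:}\emptyset{:}=1$ and
$${:}Y_1\cdots Y_{s+1}{:}\ =\ Y_{s+1}\,{:}Y_1\cdots Y_s{:}\ -\sum_{i\le s}\mathbb E[Y_iY_{s+1}]\ {:}\prod_{l\le s,\,l\ne i}Y_l{:}\,.$$

**Lemma 1.** *Let $Y_i=I(f_i)$ with each $f_i$ irreducible. Then*
$${:}Y_1\cdots Y_s{:}\,-\,I(f_1\otimes\cdots\otimes f_s)\to0\quad\text{in }L^2 .$$
*Finitely many pixel values of fields in $\mathcal G$ converge in $W_2$ to a centered Gaussian vector along any subsequence on which their covariances converge.*

*Proof.* Expand $I(f_1\otimes\cdots\otimes f_s)I(f_{s+1})$ over matchings. The empty matching gives $I(f_1\otimes\cdots\otimes f_{s+1})$. The matchings of all slots of $f_{s+1}$ with all slots of a single $f_i$ add up to $\mathbb E[Y_iY_{s+1}]\,I(\bigotimes_{l\le s,\,l\ne i}f_l)$.

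In any other matching, choose a factor $f_i$ that is joined to $f_{s+1}$. The slots joining them form a proper subset of the slots of at least one of the two tensors. Their contraction therefore tends to zero in norm. Each remaining factor multiplies the norm by $O(1)$.

So the integrals of tensor products satisfy the Wick recursion up to $o(1)$. The first claim follows by induction and the equivalence of norms.

Taking expectations, all nonconstant Wick monomials have vanishing mean in the limit. The moments thus converge to Gaussian moments. This proves the second claim for finite sums of generators, and $L^2$ approximation extends it to $\mathcal G$. ∎

**Lemma 2.** *If $s\ge2$ and $f_1,\dots,f_s$ are irreducible, the field with kernel $f=f_1\otimes\cdots\otimes f_s$ belongs to $\mathcal N_0$.*

*Proof.* We use the following observation. Suppose that, once the indices of all other factors are fixed, a set of tuples allows at most two values for the momentum of one factor. Since that factor is diffuse, the restriction of $f$ to this set has squared norm $O(1/N)$.

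Applied to $\{\pi=k\}$, this shows that $f$ is diffuse.

Let $J$ be nonempty. If $J$ splits the slots of some factor, then $\|f\mathbf 1_{\pi_J=k}\|_J\le\|f\|_J\to0$, because operator norms multiply under tensor products. Otherwise $J$ contains a whole factor, and the observation applies to $\{\pi_J=k\}$.

Finally, consider the tuples in which a given slot has label $\{\pi,-\pi\}$. Apply the observation to a factor that does not contain this slot, which exists since $s\ge2$. Deleting these tuples, for all slots, changes $f$ by $O(N^{-1/2})$ in norm. It preserves the two properties above and leaves a generator of $\mathcal N_0$. ∎

**Lemma 3.** *If $x,x'\in\mathbb R+\mathcal N$, then $\xi x\in\mathcal G$, and*
$$\mathbb E\,(\xi x)(0)\,x'(0)\to0,\qquad\mathbb E\,(\xi x)(0)\,(\xi x')(0)-\frac1N\sum_k\frac{1-p_k}{p_k}\,\mathbb E\,x_k\overline{x'_k}\to0 .$$

*Proof.* Constants play no role because $\xi_0=0$. By linearity and continuity, we may assume that $x$ and $x'$ have free kernels. Then $\xi_k$ is independent of $(x_k,x_k')$, with mean $0$ and variance $(1-p_k)/p_k$. Parseval's identity gives both formulas.

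Expand $\xi_k=\sum_{s\ge1}c_s(p_k)H_s(\gamma_\kappa)$ in Hermite polynomials, where $\kappa=\{k,-k\}$. As $p_k$ ranges over $[p_{\min},1]$, these functions form a compact subset of $L^2$. The expansion therefore converges uniformly in $k$ and $n$.

By independence, it suffices to treat one term $c_s(p_k)H_s(\gamma_\kappa)x_k$. Let $f$ be the kernel of $x$, and $e_\kappa$ the basis vector of $\gamma_\kappa$. Since $f$ is free, the product has no contraction, and its kernel is
$$f'=\sum_{k\ne0}c_s(p_k)\ e_{\{k,-k\}}^{\otimes s}\otimes f\mathbf 1_{\pi=k}.$$
This kernel is diffuse. Split its slots into two nonempty sets.

If the $s$ new slots meet both sets, the matrix is block diagonal in $\kappa$. Each block has norm $O(N^{-1/2})$.

Otherwise, after a transposition, the columns are indexed by a nonempty set $J$ of slots of $f$. Choose a representative in each pair $\kappa$. Write $f'=f'_++f'_-$, according to whether $k$ is the representative or its negative.

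In $f'_\pm$, a row specifies $\kappa$, hence $\pi$. It also specifies the momenta outside $J$, and so it determines $\pi_J$. The matrix is therefore block diagonal in $\pi_J$. The block $\pi_J=l$ is obtained from $f\mathbf 1_{\pi_J=l}$ by relabeling its rows and multiplying them by bounded scalars. Thus
$$\|f'\|_J\le2\sup_p|c_s(p)|\ \max_l\|f\mathbf 1_{\pi_J=l}\|_J\to0 ,$$
and $f'$ is irreducible. ∎

Call a finite family $Y$ of fields in $\mathcal G$ *admissible* if the covariances of its pixel values converge. By Lemma 1, it has a stationary Gaussian limit $Y_\infty$. Generators have bounded spectra, so the spectral measure of $Y_\infty$ is absolutely continuous.

Consequently $Y_\infty$ is ergodic. Every centered element of $L^2(Y_\infty)$, identified with the stationary field it generates, has a spectral density. Indeed, this holds for Wick monomials, whose spectral measures are built from convolutions of densities.

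**Lemma 4.** *Let $Y$ be admissible. There is a linear isometry $\iota$ from $L^2(Y_\infty)$ into the space of fields such that $\iota(\psi(Y_\infty))=\psi(Y)$ for every Lipschitz function $\psi$ of finitely many pixels. Moreover:*

*(i) Finite tuples $\iota(X)$ converge locally to $X$, and the second moments of their pixel values converge.*

*(ii) $\iota$ maps the first Wiener chaos into $\mathcal G$, and the chaoses of order at least two into $\mathcal N_0$.*

*(iii) $\iota$ commutes with symbols and with quasi-local maps. For a symbol $b$, the cell averages may be replaced by any uniformly bounded multipliers that converge to $b$ in measure and equal $b(0)$ at $k=0$.*

*Proof.* By convergence in $W_2$, the stated rule is isometric on a dense subspace, so it extends.

(i) By density, it suffices to consider tuples $\psi(Y)$, for which the second moments converge. Take a continuous function of a patch with at most quadratic growth. Its average over the grid is an average of its averages over translates of a fixed box. By stationarity, its $L^1$ distance to the limiting mean is at most that of one box average. Let $n\to\infty$, and then enlarge the box. The ergodic theorem shows that this distance tends to zero.

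(ii) The first chaos is spanned by shifts of $Y_\infty$, which gives the first claim. The higher chaoses are spanned by Wick monomials $V={:}Y_{\infty,1}\cdots Y_{\infty,s}{:}$ in pixel values, with $s\ge2$.

Choose a bounded Lipschitz $\psi$ with $\|V-\psi(Y_\infty)\|\le\varepsilon$. Approximate each corresponding field $Y_i$ within $\varepsilon'$ by a finite sum $Y_i'$ of irreducible generators. By Lemmas 1 and 2, the field ${:}Y_1'\cdots Y_s'{:}$ lies in $\mathcal N_0$.

The pair $(Y,Y')$ is asymptotically Gaussian along subsequences, and all moments of $Y'$ are bounded. Computing in the Gaussian limit, the distance from this field to $\psi(Y)$ is at most $\varepsilon+o(1)$ as $\varepsilon'\to0$. Hence $\iota(V)\in\mathcal N_0$.

(iii) Commutation with shifts and pixelwise Lipschitz maps follows from the definition. Given $b$, choose uniformly bounded trigonometric polynomials that converge to $b$ almost everywhere and equal $b(0)$ at $0$. These commute with $\iota$.

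The approximation error tends to zero on $X$ by dominated convergence. It tends to zero on $\iota(X)$ by (7), which applies because of (ii). This proves the claim for networks, and quasi-local maps follow by approximation. ∎

We say that $\iota(X)$ *represents* $X$. Enlarging the admissible family extends $\iota$.

**Lemma 5.** *Let $\mu>0$. The denoiser $\eta_a$ is quasi-local. The function $\delta$ of Section 2.2 is real, and $0\le\delta\le a/(a+\mu)$.*

*Proof.* Replace $\rho$ by a Moreau envelope that is uniformly within $\varepsilon$ of it. By strong convexity, the minimizer moves by $O(\sqrt\varepsilon)$ per pixel. Projected gradient descent on the smoothed problem is a contraction, with the same rate for all $n$ and for stationary fields. Its iterates are networks. This proves quasi-locality, and shows that $\eta_a(U)$ is a function of $U$ alone.

For $X=\eta_a(U)$ and $X'=\eta_a(U')$, the optimality conditions give
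$$\langle X-X',a(U-U')\rangle\ge\langle X-X',(a+\mu)(X-X')\rangle. \tag{8}$$

The orthogonal projection of $X=\eta_a(X_0+Z)$ on the span of the shifts of $Z$ is $\delta Z$. If $u$ is a symbol of modulus one, then $(\zeta,uZ)$ has the law of $(\zeta,Z)$. So the projection of $\eta_a(X_0+uZ)$ is $\delta uZ$.

Take $u=1-2\cdot\mathbf 1_E$ with $E$ symmetric. Then (8) yields
$$\int_Ea\operatorname{Re}\delta\ \tau^2\ge\int_E(a+\mu)|\delta|^2\tau^2 .$$
Since $E$ is arbitrary, $|\delta|\le a/(a+\mu)$.

The denoising problems for $Z$ and $uZ$ have the same minimal value. Using $X$ as a competitor in the second gives $\langle X,auZ\rangle\le\langle X,aZ\rangle$. With $u=\delta/|\delta|$, set to $1$ where $\delta=0$, this reads $\int a|\delta|\tau^2\le\int a\operatorname{Re}\delta\ \tau^2$. Hence $\delta=|\delta|$ where $a>0$. Where $a=0$, we already have $\delta=0$. ∎

### A.2. Proof of Theorem 1

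Put $\theta^t=v^t-x_0$ and $z^t=u^t-x_0$. The first equation of (2) becomes
$$z^t=w+\xi w-\xi\theta^t. \tag{9}$$
We prove two statements by induction on $t$:

- the family $Y^t=(\zeta,w,g,\xi w,\xi\theta^0,\dots,\xi\theta^{t-1})$ is admissible;
- for $s\le t$, $\theta^s$ represents $\Theta^s$, and the first-chaos component of $\Theta^s$ involves only $\zeta$ and $G$.

We write $W$ for the limit of $w$.

For $t=0$, admissibility follows from Lemma 3. The image $x_0$ represents $X_0$, because $F_n\to F$ in $L^2$ and local Lipschitz functions are dense. Likewise $bg$ represents $bG$, by $L^2$ approximation of $b$.

Assume the statements at time $t$. By Lemma 4(ii), $\theta^s\in\mathbb R+\mathcal N_0$ for $s\le t$. Lemma 3 gives $\xi\theta^t\in\mathcal G$. Together with Lemma 4(i) and (iii), it also shows that the covariances of $\xi\theta^t$ with shifts of itself and of $Y^t$ converge. Hence $Y^{t+1}$ is admissible.

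By (9), $z^t$ represents a Gaussian field $Z^t$. Lemma 3 shows that $Z^t-W$ is uncorrelated with $\zeta,W,G$, and so is independent of them. Each $\Theta^s$ is orthogonal to the shifts of $W$. Therefore
$$[Z^s,Z^t]=\sigma^2+\frac{1-p}p\big(\sigma^2+[\Theta^s,\Theta^t]\big),$$
which is (3).

By Lemma 4(iii), $x^t$ represents $X^t$ and $\theta^{t+1}$ represents $\Theta^{t+1}$. Since $X^t-X_0$ is a function of $(\zeta,Z^t)$, its first-chaos component is $\delta_tZ^t$ plus a linear function of $\zeta$. The definition of $\Theta^{t+1}$ removes $\delta_tZ^t$. This completes the induction, and Lemma 4(i) gives the theorem. ∎

The proof also shows that, for all $s$ and $t$,
$$\theta^t\in\mathbb R+\mathcal N_0,\qquad[\Theta^s,Z^t]=[\Theta^s,W]=0,\qquad[Z^t,W]=\sigma^2. \tag{10}$$

### A.3. Proof of Theorem 2

**First step: existence.** Work in $L^2(\zeta,W,G)$, where $W$ and $G$ are independent white noises of variances $\sigma^2$ and $1$. For $Y$ in this space, put
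$$c=\operatorname{Re}[Y,G],\qquad v=[Y-cG]^{1/2}=([Y]-c^2)^{1/2},$$
$$\mathcal J(Y)=\frac12\big(\mathbb EY(0)\big)^2+\frac12\int\big(\sqrt p\,v-\sqrt{1-p}\,c\big)_+^2 .$$
At each frequency, $c$ is linear in $Y$ and $v$ is a seminorm. So $\mathcal J$ is convex and continuous. The strongly convex, lower semicontinuous functional $\mathcal J(X-X_0-W)+\mathcal R(X)$ has a unique minimizer $X$. Let $Y=X-X_0-W$.

Replacing $G$ by $(1-2\cdot\mathbf 1_{c<0})G$ in the argument of $X$ preserves $\mathcal R$, the mean and $v$. It replaces $c$ by $|c|$, which does not increase $\mathcal J$. By uniqueness, $c\ge0$.

It follows that $v>0$ wherever the positive part is nonzero. Differentiating under the integral, the gradient of $\mathcal J$ at $Y$ is $a(Y-bG)$, where
$$a=\Big(p-\sqrt{p(1-p)}\,\frac cv\Big)_+,\qquad b=c+v\sqrt{\frac{1-p}p}.$$
Here $a=0$ where $v=0$, and $a(0)=1$. The optimality condition says that $X=\eta_a(X_0+Z)$ with $Z=W+bG$.

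Set $\tau^2=\sigma^2+b^2$, and define $\delta$ and $q$ as in Section 2.2. Since $X$ is a function of $(\zeta,Z)$, its projection on the first chaos of $(W,G)$ is $\delta Z$. Hence $c=\delta b$, and
$$Y-cG=(X-X_0-\delta Z)-(1-\delta)W$$
is a sum of two uncorrelated fields. Thus $v^2=(1-\delta)^2(q+\sigma^2)>0$.

The definition of $b$ now reads $(1-\delta)b=v\sqrt{(1-p)/p}$. So $b^2=(1-p)(q+\sigma^2)/p$, which is the second equation of (4). It also gives
$$a=\Big(p-\frac{(1-p)\delta}{1-\delta}\Big)_+=\Big(\frac{p-\delta}{1-\delta}\Big)_+ .$$
Where $a=0$, Lemma 5 gives $\delta=0$ and hence $a=p$, a contradiction. So the first equation holds too.

For any solution of (4), Lemma 5 gives $p-a=(1-p)\delta/(1-\delta)\le a/\mu$. Therefore
$$\frac ap\ge\frac\mu{1+\mu},\qquad1-\delta\ge\frac\mu{1+\mu},\qquad\beta=\frac{a(1-\delta)}p\ge\Big(\frac\mu{1+\mu}\Big)^2. \tag{11}$$

**Second step: contraction.** Take any solution of (4). Run (2) with $\eta_t=\eta_a$ and $v^0=x_0+\sqrt q\,g$. By induction, $[\Theta^t]=q$, $[Z^t]=\tau^2$ and $\delta_t=\delta$. In particular, $(X_0,X^t,Z^t)$ has the law of $(X_0,X,Z)$ for every $t$.

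Let $e_t=[\Theta^{t+1}-\Theta^t]$. For $t\ge1$, the field $\Theta^{t+1}-\Theta^t$ is centered. By (3), $[Z^t-Z^{t-1}]=(1-p)e_{t-1}/p$. Moreover,
$$X^t-X^{t-1}=\delta(Z^t-Z^{t-1})+(1-\delta)(\Theta^{t+1}-\Theta^t),$$
and the two terms are uncorrelated by (10). Insert this in (8) and drop the term in $\mu$:
$$\int a(1-\delta)^2e_t\le\int a\delta(1-\delta)\frac{1-p}p\,e_{t-1}=\int a(1-\delta)^2\Big(1-\frac ap\Big)e_{t-1}.$$
By (11), $1-a/p\le1/(1+\mu)$ and the weight $a(1-\delta)^2$ is bounded below. So $|||\theta^{t+1}-\theta^t|||$ tends to zero geometrically. Hence $\theta^t$ converges to a field $\theta\in\mathbb R+\mathcal N_0$. By (9), $z^t$ converges to a field $z$.

**Third step: identification of the limit.** From (2),
$$\Phi(w-\theta^t)=p(z^t-\theta^t),\qquad\Phi(z^t-\theta^t)=z^t-\theta^t,$$
$$x^t-x_0=\theta^{t+1}+\delta(z^t-\theta^{t+1}).$$
Letting $t\to\infty$ in the space of fields,
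$$y-\Phi x^t\to(p-\delta)(z-\theta),\qquad a(u^t-x^t)\to a(1-\delta)(z-\theta).$$
The two limits are equal by (4).

For each $n$, the vector $a(u^t-x^t)$ is a subgradient at $x^t$ of the penalty in (1), constraint included. So $a(u^t-x^t)-(y-\Phi x^t)$ is a subgradient of the whole objective. Strong convexity gives $|||x^t-\hat x|||\to0$. Consequently, as fields,
$$\hat x-x_0=\theta+(1-\beta)\Phi(w-\theta),\qquad r=\beta\Phi(w-\theta)=p\beta(z-\theta), \tag{12}$$
and $\hat x+a^{-1}r=\lim_tu^t$.

Statement (i) follows from Theorem 1, and it implies the first limit in (ii). Statement (iii) is (12), after replacing $\theta_k$ by $\mathbb E[\theta_k\mid\mathcal F_k]$ for $k\ne0$.

Let $b$ be a real even symbol with $b(0)=0$. Apply Lemma 4 at time $t$, and let $t\to\infty$. Using (10), (12) and $\tau^2+q=(\sigma^2+q)/p$, we obtain in probability
$$\frac{\langle bw,r\rangle}N\to\sigma^2\!\int bp\beta,\qquad\frac{\langle br,r\rangle}N\to\int bp\beta^2(\sigma^2+q), \tag{13}$$
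$$\frac{\langle b(\mathrm{Id}-\Phi)\theta,\theta\rangle}N\to\int b(1-p)q. \tag{14}$$
For (14) we used $\Phi\theta^t=p(\theta^t+\xi\theta^t)$ and Lemma 3. Since $(\mathrm{Id}-\Phi)(\hat x-x_0)=(\mathrm{Id}-\Phi)\theta$, this proves the second limit in (ii).

Finally, the left sides of (13) do not depend on the chosen solution of (4). They determine $\beta$ and $q$, hence $\delta$, $a$ and $\tau$. The solution is therefore unique. ∎

### A.4. Proofs of Theorem 3 and Corollary 1

The second-order Stein formula [29, Theorem 2.1] implies that every $1$-Lipschitz map $f:\mathbb R^N\to\mathbb R^N$ satisfies
$$\mathbb E\big(\langle w,f(w)\rangle-\sigma^2\operatorname{div}f(w)\big)^2\le\sigma^2\,\mathbb E\|f(w)\|^2+\sigma^4N .$$
For every $\mu\ge0$, the residual is a firmly nonexpansive function of $y$. Comparison with $x=0$ gives $\|r\|\le\|y\|$. Conditioning on $(x_0,\Omega)$, we get
$$\langle w,\Pi_Br\rangle=\sigma^2(Q_B-\mathrm{df}_B)+O_{\mathbb P}(\sqrt N), \tag{15}$$
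and likewise $\langle w,r\rangle=\sigma^2(Q-\mathrm{df})+O_{\mathbb P}(\sqrt N)$.

Since $\Phi(\hat x-x_0)=\Phi w-r$, the latter gives
$$\mathrm{GSURE}_\Pi-\|\Phi(\hat x-x_0)\|^2=O_{\mathbb P}(\sqrt N).$$

Next, $Q_B/N\to\int_Bp$. By (13) and (15), $\mathrm{df}_B/N\to\int_B\delta$ and
$$\hat\beta_B\to\beta_B:=\frac{\int_Bp\beta}{\int_Bp}.$$
The second limit in (13) then gives
$$\frac{\mathrm{KER}_L(E)}N\to\sum_{B\subset E}\int_B(1-p)\Big(\frac{\beta^2}{\beta_B^2}(\sigma^2+q)-\sigma^2\Big). \tag{16}$$
As $L\to\infty$, the step function $\beta_B$ converges to $\beta$ almost everywhere by martingale convergence. It is bounded below by (11). By dominated convergence, the right side of (16) tends to $\int_E(1-p)q$. With $E=\mathbb T$ and Theorem 2(ii), this proves Theorem 3.

For the corollary, the analysis penalty is $O(\sqrt N)$-Lipschitz. Strong convexity therefore gives
$$\|\hat x_\lambda-\hat x_{\lambda'}\|=O(\sqrt N)\,|\lambda-\lambda'|/\mu .$$
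Also $\mu\|\hat x_\lambda\|^2\le\|y\|^2$, and $\|x_0\|^2/N$ and $\|w\|^2/N$ converge in probability. So a sufficiently fine grid contains a point whose loss is within $\varepsilon N/2$ of the minimum, with probability tending to one.

At each of the finitely many grid points, (16) shows that the estimator is within $\varepsilon N/4$ of the loss, for $L$ large and with probability tending to one. The claim follows. ∎

### A.5. Proof of Theorem 4

Minimizers exist for every mask and all data. Indeed, the objective is a coercive function of $(\Phi x,D^*x)$, and these pairs range over a closed polyhedron. The residual is unique.

**First step: the measured frequencies.** Let $\mathcal L$ be the objective with $\mu=0$. Denote by $\hat x_\mu,r_\mu,\theta_\mu$ the objects of Section A.3. Optimality of $\hat x$ and $\hat x_\mu$ gives
$$\tfrac12\|r_\mu-r\|^2\le\mathcal L(\hat x_\mu)-\mathcal L(\hat x)\le\tfrac\mu2\|\hat x\|^2 .$$
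Thus $r_\mu\to r$ as fields. Apply the first limit in (13) with $b=p(\beta_\mu-\beta_{\mu'})$. The Cauchy–Schwarz inequality gives
$$\sigma\|p(\beta_\mu-\beta_{\mu'})\|_{L^2}\le|||r_\mu-r_{\mu'}||| .$$
So $\beta_\mu$ converges in $L^2$ to some $\beta$.

Put $\chi_\mu=\beta_\mu\theta_\mu$. It belongs to $\mathbb R+\mathcal N_0$, since this closed shift-invariant space is stable under symbols by (7). By (12), $\Phi\chi_\mu=\beta_\mu\Phi w-r_\mu$ converges. On $\mathbb R+\mathcal N_0$, independence gives $|||\Phi x|||^2\ge p_{\min}|||x|||^2$. Hence $\chi_\mu$ converges to some $\chi\in\mathbb R+\mathcal N_0$, and
$$r=\Phi(\beta w-\chi). \tag{17}$$

For $|b|\le1$ with $b(0)=0$, the limit of $N^{-1}\langle b\chi_\mu,\chi_\mu\rangle$ is $\int b\beta_\mu^2q_\mu$. These integrals are Cauchy in $\mu$, uniformly in $b$. So $\beta_\mu^2q_\mu$ converges in $L^1$, and we write its limit as $\beta^2q$ on $\{\beta>0\}$. Passing to the limit in (13) and using (15) proves (i).

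Now suppose that $\beta\ge\beta_*>0$ on $E$, and put $\theta=\beta^{-1}\Pi_E\chi$. We may take each $\theta_k$ to be $\mathcal F_k$-measurable. Formulas (13) and (14) pass to the limit for $b$ supported in $E$; for (14), first write it in terms of $\chi_\mu$. The argument of (16) then gives the second equality in (ii).

**Second step: the missing frequencies.** Fix $k\in E$. Consider (1) with $\pm k$ forced into the mask and with $w_k$ replaced by $s\in\mathbb C$. Let $\varphi_k(s)$ be the residual at $k$.

The map $\varphi_k$ is $\mathcal F_k$-measurable. It is monotone and $1$-Lipschitz on $\mathbb C=\mathbb R^2$, because the residual is firmly nonexpansive. When $S_k=1$, we have $r_k=\varphi_k(w_k)$. By (17) and $p_k\ge p_{\min}$,
$$\frac1N\sum_{k\in E}\mathbb E\int_{\mathbb C}|\varphi_k(s)-\beta_k(s-\theta_k)|^2\,d\nu(s)\to0, \tag{18}$$
where $\nu$ is the Gaussian law of $w_k$.

Fix $\varepsilon>0$ and $A<\infty$. The function inside the modulus is $2$-Lipschitz, and $\nu$ has a positive continuous density. Therefore, if $|\theta_k|\le A$ and the integral is small enough,
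$$|\varphi_k(s)-\beta_k(s-\theta_k)|\le\beta_*\varepsilon/2\quad\text{whenever }|s-\theta_k|=\varepsilon. \tag{19}$$
By (7) and (18), the expected number of $k\in E$ for which (19) fails is $o(N)$. Also $\beta_k\ge\beta_*$, except on $o(N)$ boundary cells.

Suppose that $S_k=0$, and let $h_k=\hat x_k-x_{0,k}$. Adding a measurement that $\hat x$ fits exactly preserves its optimality. Hence $\varphi_k(h_k)=0$.

If $|h_k-\theta_k|>\varepsilon$, let $s$ be the point of the segment $[\theta_k,h_k]$ at distance $\varepsilon$ from $\theta_k$. Monotonicity gives $\langle\varphi_k(s),s-\theta_k\rangle\le0$. But (19) and $\beta_k\ge\beta_*$ give $\langle\varphi_k(s),s-\theta_k\rangle\ge\beta_*\varepsilon^2/2$. Thus $|h_k-\theta_k|\le\varepsilon$ for all but $o_{\mathbb P}(N)$ frequencies of $E\setminus\Omega$.

Since $\varepsilon$ is arbitrary, we may replace $h_k$ by $\theta_k$ in the capped sum of (ii). By (7), the cap on $|\theta_k|^2$ becomes negligible as $K\to\infty$. Formula (14) then gives the limit $\int_E(1-p)q$. ∎
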